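\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\ilim}{\mathop{\varprojlim}\limits}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\foc}{foc}
\def\Cc{{\mathcal C}}
\def\Ee{{\mathcal E}}
\def\Ff{{\mathcal F}}
\def\Gg{{\mathcal G}}
\def\Hh{{\mathcal H}}
\def\Ll{{\mathcal L}}
\def\Nn{{\mathcal N}}
\def\Oo{{\mathcal O}}
\def\Tt{{\mathcal T}}
\newcommand{\npar}{\smallskip\par\noindent\refstepcounter{Theorem}{\bf \theTheorem.\ \ }}

\begin{document}

\title{Realizing Pro-fusion Systems by Profinite Groups}
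\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a pro-saturated fusion system comes from a profinite group if and only if each of its finite quotients comes from a finite group, and that an exotic one always has a finite exotic component. On a torsion-free pro-$p$ group, every pro-saturated fusion system comes from exactly one profinite group $G$ with $O_{p'}(G)=1$. On a finitely generated pro-$p$ group, every pro-saturated fusion system has an open normal subgroup.
\end{abstract}
\maketitle

\section{Introduction}

A profinite group $G$ with Sylow pro-$p$ subgroup $S$ has a fusion system $\Ff_S(G)$, which is an inverse limit of saturated fusion systems on finite $p$-groups. Stancu and Symonds~\cite{SS} studied arbitrary inverse limits of this kind, under the name of pro-saturated fusion systems. As in the finite theory, one wants to know which of these objects are \emph{realizable}, meaning that they come from a group, and how much of the group they remember. The others are called \emph{exotic}. The problem is not settled by taking limits. Even when all the finite quotients of a system are realizable, the groups that realize them are far from unique and need not map onto one another.

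In this paper we reduce the realization problem completely to the finite case. To a pro-saturated fusion system $\Ff$ on $S$ we attach a set of components (Definition~\ref{def:comp}). These are finite quasisimple fusion systems, each lying on a subgroup of a non-abelian finite normal subgroup of $S$. Our first main result is that the systems without components correspond bijectively to the profinite groups $G$ that have no components and satisfy $O_{p'}(G)=1$ (Theorem~\ref{model}). In particular, there are no exotic systems on a torsion-free pro-$p$ group, and a profinite group with torsion-free Sylow pro-$p$ subgroups is determined, modulo $O_{p'}$, by its fusion system (Corollary~\ref{torsionfree}).

The second main result is that an arbitrary $\Ff$ is realizable if and only if all of its finite quotients are (Theorem~\ref{localglobal}). It follows that every exotic system has an exotic component (Corollary~\ref{exotic}). None of this requires a countability hypothesis. When $S$ is finitely generated we show in addition that $\Ff$ has an open normal subgroup (Theorem~\ref{fg}), so that the infinite Alperin chains of~\cite{SS} are never needed. The last section also contains some examples; one of them shows that a number field is determined by the fusion system of its absolute Galois group at any single prime.

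When $S$ is finite, the bijection above is the model theorem of Broto, Castellana, Grodal, Levi and Oliver~\cite{BCGLO}, and the statement about exotic components is due to Broto, M{\o}ller, Oliver and Ruiz~\cite{BMOR}. We use both, along with Aschbacher's theory of components~\cite{Asch}. Realizability for direct limits, on discrete $p$-toral groups, is studied in~\cite{BLO}, and our use of Tate's theorem follows the work of Reid~\cite{Reid} on profinite groups with a given Sylow subgroup. The main new point is that the models of the normalizers of smaller and smaller open subgroups stabilize, one finite quotient at a time (Proposition~\ref{stable}). This rests on the description of strongly closed subgroups by Foote~\cite{Foote} and Flores and Foote~\cite{FF}, and our main results depend on the classification of finite simple groups.

\section{Terminology and preliminary results}

\npar Subgroups of profinite groups are closed and homomorphisms between them are continuous. A \emph{component} of a profinite group is a finite quasisimple subnormal subgroup. It is centralized by any open normal subgroup that meets it trivially, so its normal closure is finite. For a finite group $H$ we write $E(H)$ for the product of the components and $F^*(H)$ for the generalized Fitting subgroup. We say that $H$ has \emph{characteristic $p$} if $C_H(O_p(H))\le O_p(H)$.

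We write $\Ff(H)$ for the fusion system of $H$ when the Sylow subgroup $P$ is understood. The following consequences of Sylow's theorem will be used without comment. If $K\lhd H$, then $\Ff(H/K)=\Ff(H)/(P\cap K)$. If $A\le P$ is strongly closed, then so is its image $\bar A$ in $H/K$, and $N_H(A)$ maps onto $N_{H/K}(\bar A)$.

\npar\label{facts} Our reference for finite fusion systems is~\cite{AKO}. The group underlying a subsystem is called its \emph{support}. Let $\Gg$ be a saturated fusion system on a finite $p$-group $P$. We need the following known facts.
\begin{enumerate}[(a)]
\item If $A$ is strongly closed, then $N_\Gg(A)$ and $\Gg/A=N_\Gg(A)/A$ are saturated, and $\Gg\to\Gg/A$ is a morphism that takes strongly closed subgroups to strongly closed subgroups~\cite{craven}. If $A$ has a central series consisting of strongly closed subgroups, then $A$ is normal in $\Gg$ \cite[I.4.6]{AKO}.
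\item The system $\Gg$ is \emph{constrained} if $C_P(O_p(\Gg))\le O_p(\Gg)$. This holds if and only if $\Gg$ has a \emph{model}, that is, a realization by a finite group $H$ of characteristic $p$. The model is unique up to an isomorphism that is the identity on $P$, and $O_p(H)=O_p(\Gg)$. See~\cite{BCGLO} and \cite[Theorem~2.1]{Henke}.
\item The \emph{components} of $\Gg$ are its subnormal quasisimple subsystems. They generate a normal subsystem $E(\Gg)$, the \emph{layer}, and together with $O_p(\Gg)$ they form a central product. The support of a component $\Cc$ is non-abelian, $O^p(\Cc)=\Cc$ and $O_p(\Cc)=Z(\Cc)$. The system $\Gg$ is constrained if and only if it has no components. Factoring out a normal subgroup of $\Gg$ takes distinct components onto distinct components. If $\Ee$ is subnormal in $\Gg$, then $O_p(\Ee)\le O_p(\Gg)$. See \cite[Theorem~6 and Chapters 7--9, 14]{Asch}.
\item The focal subgroup satisfies $Z(\Gg)\cap\foc(\Gg)\le[P,P]$. Indeed, the transfer $P\to P/[P,P]$ defined by a characteristic biset \cite[I.8]{AKO} kills $\foc(\Gg)$, and it raises each element of $Z(\Gg)$ to a power prime to $p$.
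\end{enumerate}

\npar Throughout, $\Ff$ is a pro-saturated fusion system on a pro-$p$ group $S$, and $\Tt$ is the set of its open strongly closed subgroups. The letters $T$ and $U$, with any decoration, denote members of $\Tt$ unless we say otherwise, and ``for small $U$'' means for all $U$ contained in some fixed member. By \cite[Section~4]{SS}, $\Tt$ is a basis of neighbourhoods of $1$, each $\Ff/T$ is saturated, and $\Ff=\varprojlim\Ff/T$. We refer to the $\Ff/T$ as the finite quotients of $\Ff$.

For $U\le T$ put
\[
\Ff(T,U)=N_{\Ff/U}(T/U),
\]
a saturated fusion system on $S/U$. Its quotient by $T/U$ is $\Ff/T$. If $U'\le U$, then $\Ff(T,U)$ is the quotient of $\Ff(T,U')$ by the normal subgroup $U/U'$. If $U\le T'\le T$, then $\Ff(T,U)$ is the normalizer of $T/U$ in $\Ff(T',U)$.

\npar\label{Sgroups} An \emph{$S$-group} is a finite group $H$ together with a homomorphism $S\to H$ whose image is a Sylow $p$-subgroup. Maps of $S$-groups are required to commute with these homomorphisms. We often use the same letter for a subgroup of $S$ and for its image in $H$.

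Let $A$ be a normal subgroup of a Sylow $p$-subgroup $P$ of a finite group $H$. Following~\cite{FF}, we write $\Oo_A(H)$ for the largest normal subgroup $K$ of $H$ with $K\cap P\le A$. It contains $O_{p'}(H)$. For an $S$-group $H$ we put
\[
H[T]=H/\Oo_T(H),
\]
so that $\Oo_T(H[T])=1$. The same definition applies to a profinite group $G$ with Sylow subgroup $S$. Then $G[T]$ is an $S$-group, and $G=\varprojlim G[T]$ if $O_{p'}(G)=1$. Notice that a surjection $H\to H'$ whose kernel has a Sylow subgroup contained in $T$ induces an isomorphism $H[T]\cong H'[T]$.

\begin{Lemma}\label{limit}
Let $(H_i)_{i\in I}$ be a family of $S$-groups indexed by a directed set. Suppose that for each $T$ there is an $i_0$ such that:
\begin{enumerate}[(a)]
\item for $i\ge i_0$, the subgroup $T$ contains the kernel of $S\to H_i$, its image is strongly closed in $H_i$, and $\Ff(H_i)/T=\Ff/T$;
\item the $S$-groups $H_i[T]$, $i\ge i_0$, lie in finitely many isomorphism classes.
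\end{enumerate}
Then $\Ff=\Ff_S(G)$ for a profinite group $G$ with $O_{p'}(G)=1$ such that, for each $T$, we have $G[T]\cong H_i[T]$ for arbitrarily large $i$.
\end{Lemma}

\begin{proof}
Choose an ultrafilter on $I$ that contains all the sets $\{i\mid i\ge i_0\}$. Let $\Gamma$ be the ultraproduct of the $H_i$ and let $K_T\lhd\Gamma$ be that of the $\Oo_T(H_i)$. There is a diagonal map $S\to\Gamma$, and $K_{T'}\le K_T$ when $T'\le T$. By (b), $\Gamma/K_T$ is an $S$-group, isomorphic to $H_i[T]$ for all $i$ in some member of the ultrafilter.

Put $G=\varprojlim\Gamma/K_T$. The kernel of $S\to\Gamma/K_T$ lies in $T$, so $S$ embeds in $G$ as a Sylow pro-$p$ subgroup and $G[T]=\Gamma/K_T$. Each $G[T]$ has trivial $O_{p'}$, hence so does $G$. Finally, $T$ is strongly closed in $G[T]$, hence in $G$, and for suitable $i$
\[
\Ff_S(G)/T=\Ff(G[T])/T=\Ff(H_i)/T=\Ff/T .
\]
Passing to the limit over $T$ gives $\Ff_S(G)=\Ff$.
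\end{proof}

\section{Strongly closed subgroups of finite groups}

In this section $H$ is a finite group with Sylow $p$-subgroup $P$. We use three consequences of the classification. The first is Schreier's conjecture, that the outer automorphism group of a finite simple group is solvable. The second is the $Z_p^*$-theorem~\cite{Glauberman, GR}: if $x\in P$ is \emph{isolated}, that is, not conjugate in $H$ to any other element of $P$, then $x$ is central modulo $O_{p'}(H)$. The third is the following part of the main theorems of Foote ($p=2$) and Flores and Foote ($p$ odd).

\begin{Theorem}[\cite{Foote, FF}]\label{FF}
Let $1\ne A\le P$ be strongly closed, with $\Oo_A(H)=1$. Then the normal closure $\langle A^H\rangle$ has a normal subgroup $J=L_1\times\dots\times L_r$, $r\ge1$, with $p$-solvable quotient, where the $L_k$ are non-abelian simple groups. For each $k$ the group $A_k=A\cap L_k$ is a non-trivial proper abelian subgroup of $P_k=P\cap L_k$, and one of the following holds:
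\begin{enumerate}[(a)]
\item $P_k$ is abelian and $A_k\ge\Omega_1(P_k)$;
\item $L_k$ is a group of Lie type of rank one in characteristic $p$;
\item $P_k$ is non-abelian and $|A_k|=p$;
\item $p=3$ and $L_k$ is the Janko group $J_3$.
\end{enumerate}
\end{Theorem}

The $L_k$ are exactly the components of $H$ that lie in $\langle A^H\rangle$. We denote their number by $r(H,A)$, and we put $r(H,1)=0$.

\begin{Lemma}\label{twosteps}
If $H$ is a non-abelian simple group and $1<B<A<P$ are strongly closed, then $N_H(B)$ is $p$-solvable.
\end{Lemma}

\begin{proof}
Apply Theorem~\ref{FF} to both $A$ and $B$. In case (b) distinct Sylow $p$-subgroups intersect trivially, and in case (d) $N_H(P)$ is a maximal subgroup~\cite{atlas}. In both cases $N_H(B)=N_H(P)$. Otherwise, since $|A|>p$, the group $P$ is abelian and $B\ge\Omega_1(P)$. Then every element of $C_H(B)$ that normalizes $P$ centralizes it, so $C_H(B)$ is $p$-nilpotent by Burnside's theorem. Its index in $N_H(B)$ is prime to $p$.
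\end{proof}

\begin{Proposition}\label{drop}
Let $A\le P$ be strongly closed, with $\Oo_A(H)=1$.
\begin{enumerate}[(a)]
\item We have $p^{r(H,A)}\le|P:A|$.
\item Let $1\ne B\le A$ be strongly closed, let $N=N_H(B)$ and let $\pi:N\to H^*=N/\Oo_A(N)$ be the quotient map. Then $r(H^*,\pi(A))<r(H,A)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may assume that $A\ne1$, and we use the notation of Theorem~\ref{FF}.

(a) Suppose that $a\in A\cap J$ has $k$th coordinate $x$, and that $x^g\in P_k$ for some $g\in L_k$. Then $a^g\in P$, so $x^{-1}x^g=a^{-1}a^g\in A_k$. By the focal subgroup theorem, $P_k$ is generated by the elements $x^{-1}x^g$ with $x,x^g\in P_k$. Since $A_k\ne P_k$, the projection of $A\cap J$ to $P_k$ is not onto. Hence $|P:A|\ge|P\cap J:A\cap J|\ge p^r$.

(b) Put $Y_k=N\cap L_k$ and $B_k=B\cap L_k$. Since $P\le N$, the group $Y=\prod Y_k$ has index prime to $p$ in $N\cap J$, so $(N\cap\langle A^H\rangle)/Y$ is $p$-solvable. Let $L^*$ be one of the simple factors attached to $(H^*,\pi(A))$. It lies in $\pi(N\cap\langle A^H\rangle)$, hence in $\pi(Y)$. Being a component, it lies in $\pi(Y_k)$ for some $k$. We claim that $B_k=1$.

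If $1<B_k<A_k$, then $Y_k\le N_{L_k}(B_k)$ is $p$-solvable by Lemma~\ref{twosteps}, which is impossible. Suppose that $B_k=A_k$, and choose $a\in A$ with $1\ne\pi(a)\in L^*$. Then $L^*$ lies in both $\pi(Y_k)$ and $\pi(Y_k^a)$. Since distinct $Y_l$ commute, $a$ normalizes $Y_k$. The group $D=\langle a\rangle Y_k$ has Sylow subgroup $\langle a\rangle P_k$, and any $D$-conjugate of $a$ in this Sylow subgroup lies in $A\cap aY_k=aA_k$. But $A_k\le B\le\Ker(\pi)$, so $\pi(a)$ is isolated in $\pi(D)$, and therefore in its subnormal subgroup $L^*$. This contradicts the $Z_p^*$-theorem and proves the claim.

Now apply Theorem~\ref{FF} to $B$. It shows that some $L_l$ lies in $\langle B^H\rangle$, and that $B_l\ne1$ for every such $l$. Thus $L_k$ does not lie in $\langle B^H\rangle$, so it centralizes this normal subgroup. Hence $Y_k=L_k$ and $L^*=\pi(L_k)$. It follows that $r(H^*,\pi(A))$ is at most the number of $k$ with $B_k=1$, which is less than $r$.
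\end{proof}

The next lemma is a weak form of a known result on automorphisms that centralize a Sylow subgroup (cf.~\cite{Gross}).

\begin{Lemma}\label{schreier}
If $O_{p'}(H)=1$ and $X$ is a Sylow $p$-subgroup of $F^*(H)$, then $C_{\Aut(H)}(X)$ is $p$-solvable.
\end{Lemma}

\begin{proof}
This group centralizes $O_p(H)$. It normalizes each component $L$, because $X\cap L\not\le Z(L)$. Its image in $\Aut(L/Z(L))$ is $p$-solvable, by Schreier's conjecture and the fact that the centralizer of a Sylow $p$-subgroup of $L/Z(L)$ is $p$-nilpotent. The elements that act trivially on every $L/Z(L)$ centralize $F^*(H)$, hence also $H/Z(F^*(H))$, and so they form an abelian group.
\end{proof}

\section{Components of a pro-saturated fusion system}

We first show that passing to the normalizer of a strongly closed subgroup creates no new components. In the next two results $\Gg$ is a saturated fusion system on a finite $p$-group $P$ and $A$ is strongly closed in $\Gg$. Essential subgroups are as in \cite[I.3]{AKO}: a subgroup $D$ is essential if it is centric and fully normalized and $\Out_\Gg(D)$ has a strongly $p$-embedded subgroup.

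\begin{Lemma}\label{essential}
Let $D$ be an essential subgroup that does not contain $A$, and let $K_D$ be the group of elements of $\Aut_\Gg(D)$ that act trivially on $D/(D\cap A)$. Then $C_P(A)\le D$, and $O^p(K_D)$ centralizes $\foc(C_\Gg(A))$.
\end{Lemma}

\begin{proof}
Put $Y=D\cap A$ and let $K$ be the centralizer of $Y$ in $\Aut_\Gg(D)$. Then $K\cap K_D$ is a normal $p$-subgroup of $\Aut_\Gg(D)$, so it lies in $\Inn(D)$. Thus the images $\bar K$ and $\bar K_D$ are commuting normal subgroups of $\Out_\Gg(D)$. The order of $\bar K_D$ is divisible by $p$, because $N_A(D)\not\le D$ and $D$ is centric. A strongly $p$-embedded subgroup contains the centralizer of some non-trivial $p$-subgroup of $\bar K_D$, so it contains the normal subgroup $\bar K$. Hence $\bar K$ is a $p'$-group. It follows that $C=C_P(Y)$ satisfies $N_C(D)\le D$. Since $D$ normalizes $C$, we obtain $C_P(A)\le C\le D$.

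Choose $\psi:N_P(Y)\to P$ in $\Gg$ with $\psi(Y)$ fully normalized. Since $N_P(D)\le N_P(Y)$, the subgroup $\psi(D)$ is essential, and $\psi(D)\cap A=\psi(Y)$. By what we have just shown, $C_P(\psi(Y))\le\psi(D)$, so this centralizer has the same order as $C$. Thus $Y$ is fully centralized and $C_\Gg(Y)$ is a saturated fusion system on $C$. Its focal subgroup $F$ is invariant under $\Aut_\Gg(D)$ and contains $\foc(C_\Gg(A))$.

Let $\alpha\in K_D$ have order prime to $p$, and put $W=[C,\alpha]$. Then $W\le C\cap Y=Z(Y)$, so $W$ is central in $C_\Gg(Y)$. By coprime action, $C=W\times C_C(\alpha)$, and so $W\cap[C,C]=1$. Now \ref{facts}(d) gives $[F,\alpha]\le W\cap F=1$.
\end{proof}

\begin{Proposition}\label{layernormal}
The layer of $N_\Gg(A)$ is normal in $\Gg$. In particular, every component of $N_\Gg(A)$ is a component of $\Gg$.
\end{Proposition}

\begin{proof}
Let $D$ be essential. If $A\le D$, then $\Aut_\Gg(D)$ is contained in $N_\Gg(A)$. Otherwise, put $P_0=K_D\cap\Aut_P(D)$, a Sylow $p$-subgroup of $K_D$. By the Frattini argument, $\Aut_\Gg(D)$ is the product of $O^p(K_D)$ and the normalizer of $P_0$. Since $\Aut_A(D)\le P_0$, every element of this normalizer extends in $\Gg$ to the strictly larger group $N_A(D)D$. By Alperin's fusion theorem and induction on $|P:D|$, we see that $\Gg$ is generated by $N_\Gg(A)$ and the groups $O^p(K_D)$.

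Let $\Ee$ be the layer of $N_\Gg(A)$ and let $X$ be its support. By \ref{facts}(c), $\Ee\subseteq C_\Gg(A)$ and $X=\foc(\Ee)$, so each $O^p(K_D)$ fixes $X$ pointwise, by Lemma~\ref{essential}. As $X$ is strongly closed in $N_\Gg(A)$, every morphism of $\Gg$ whose domain lies in $X$ belongs to $N_\Gg(A)$. Therefore strong closure and the invariance, Frattini and extension conditions of \cite[I.6.1]{AKO}, which hold for $\Ee$ in $N_\Gg(A)$, also hold for $\Ee$ in $\Gg$.
\end{proof}

We now return to the pro-saturated fusion system $\Ff$.

\begin{Proposition}\label{RT}
For each $T$ there is a finite normal subgroup $R_T$ of $S$ that centralizes $T$, and a saturated subsystem $\Ee_T\subseteq\Ff$ on $R_T$, such that $S\to S/U$ maps $\Ee_T$ isomorphically onto $E(\Ff(T,U))$ for small $U$. If $T'\le T$, then $R_T\le R_{T'}$.
\end{Proposition}

\begin{proof}
Let $X_U$ be the support of $E(\Ff(T,U))$. The subgroup $X_U\cap(T/U)$ is central in this layer and has index at most $|S:T|$ in $X_U$. It lies in $[X_U,X_U]$, by \ref{facts}(d), and the order of $[X_U,X_U]$ is bounded in terms of $|X_U:Z(X_U)|$, by Schur's theorem. Thus $|X_U|$ is bounded independently of $U$.

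For $U'\le U$, the map $\Ff(T,U')\to\Ff(T,U)$ takes distinct components onto distinct components. Hence the number of components is constant for small $U$, and from then on the maps between the layers are surjective. Because of the bound, they are eventually isomorphisms. Let $\Ee_T$ be the inverse limit of the layers and $R_T$ its support. Each $X_U$ is normal in $S/U$ and centralizes $T/U$, so $R_T$ is normal in $S$ and centralizes $T$. The last assertion follows from Proposition~\ref{layernormal}, applied to $\Ff(T',U)$.
\end{proof}

\begin{Definition}\label{def:comp}
The \emph{components} of $\Ff$ are the components of the finite fusion systems $\Ee_T$, $T\in\Tt$. We write $R$ for the closure of the union of the $R_T$.
\end{Definition}

By Proposition~\ref{layernormal}, each component of $\Ff$ maps isomorphically onto a component of $\Ff/U$ for small $U$. When $S$ is finite we recover the usual notion. A non-trivial $R_T$ is non-abelian, so $\Ff$ has no components if $S$ has no non-abelian finite normal subgroup.

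\npar\label{NR} For each $U$ we have $RU=R_TU$ for small $T$, so $RU\in\Tt$, by Proposition~\ref{layernormal} and \ref{facts}(a). The systems $\Ff(RU,U)$ are quotients of one another as $U$ varies. We define the pro-saturated fusion system
\[
\Nn=N_\Ff(R)=\ilim_U\Ff(RU,U)
\]
on $S$. It satisfies $\Nn/U=\Ff(RU,U)$ and $\Nn(T,U)=\Ff(RT,U)$.

\begin{Lemma}\label{NRnone}
The system $\Nn$ has no components.
\end{Lemma}

\begin{proof}
For small $U$, the support of the layer of $\Nn(T,U)$ is the image of $R_{RT}$. This group lies in $R$ and centralizes $RT$, so it is abelian, hence trivial. This suffices, because $\Tt$ is cofinal among the open strongly closed subgroups of $\Nn$.
\end{proof}

\section{A model theorem for profinite groups}

We show that a system without components comes from an essentially unique group. The models of the finite systems $\Ff(T,U)$ serve as approximations to it.

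\begin{Lemma}\label{quotmodel}
Let $N$ be a finite or profinite group with Sylow subgroup $P$. Let $U\le Q$ be open subgroups of $P$ such that $U$ is strongly closed, $Q$ is normal in $N$ and $C_{P/U}(Q/U)\le Q/U$. Then $U\lhd N$, and the quotient of $N/U$ by $O_{p'}(N/U)$ is a model for $\Ff_P(N)/U$.
\end{Lemma}

\begin{proof}
A strongly closed subgroup contained in a normal pro-$p$ subgroup is normal. The group $N/U$ has a finite Sylow subgroup, so the quotient in question is finite. In it, the centralizer of $Q/U$ is a normal subgroup with central Sylow subgroup $Z(Q/U)$ and trivial $O_{p'}$. It is therefore equal to $Z(Q/U)$.
\end{proof}

\npar\label{admissible} Suppose that $\Ff$ has no components, so that for each $T$ the system $\Ff(T,U)$ is constrained for small $U$. Write $O_p(\Ff(T,U))=Q_{T,U}/U$. The subgroups $Q_{T,U}$ contain $T$ and shrink with $U$, so they are equal to a fixed subgroup $Q_T$ for small $U$. Notice that $C_S(Q_T)\le Q_T$.

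Call a pair $i=(T_i,U_i)$, with $U_i\le T_i$, \emph{admissible} if $\Ff(T_i,U_i)$ is constrained and $Q_{T_i,U_i}=Q_{T_i}$. The admissible pairs form a directed set, where $j\ge i$ means that $T_j\le T_i$ and $U_j\le U_i$. Let $H_i$ be the model of $\Ff(T_i,U_i)$, regarded as an $S$-group.

\begin{Proposition}\label{stable}
Suppose that $\Ff$ has no components. For each $T$, the isomorphism class of the $S$-group $H_i[T]$ is the same for all sufficiently large $i$.
\end{Proposition}

\begin{proof}
We only consider pairs with $T_i\le T$. By Proposition~\ref{drop}(a), the numbers $r_i=r(H_i[T],T)$ are bounded in terms of $|S:T|$. Choose $i$ with $r_i$ maximal, and let $j\ge i$.

The group $N=N_{H_j}(T_i)$ realizes $\Ff(T_i,U_j)$. It has characteristic $p$, being the normalizer of a $p$-subgroup in a group of characteristic $p$. Thus it is a model, and $O_p(N)=Q_{T_i}/U_j$. By Lemma~\ref{quotmodel} and the uniqueness of models, $N$ maps onto $H_i$, with a kernel whose Sylow subgroup is $U_i/U_j$.

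Put $H=H_j[T]$ and let $B$ be the image of $T_i$ in $H$. Then $N$ also maps onto $N_H(B)$, with a kernel whose Sylow subgroup lies in the image of $T$. By~\ref{Sgroups},
\[
H_i[T]\cong N[T]\cong N_H(B)[T].
\]
If $B\ne1$, then Proposition~\ref{drop}(b) gives $r_i<r_j$, contrary to the choice of $i$. Hence $B=1$ and $H_i[T]\cong H_j[T]$.
\end{proof}

\begin{Lemma}\label{charp}
Let $G$ be a profinite group with no components and with $O_{p'}(G)=1$. Let $T$ be a Sylow pro-$p$ subgroup of an open normal subgroup $K$, and put $N=N_G(T)$ and $\hat N=N/O_{p'}(N)$. Then $Q=O_p(\hat N)$ contains its centralizer in $\hat N$.
\end{Lemma}

\begin{proof}
Put $C=C_{\hat N}(Q)$. Its intersection with the image of $N\cap K$ is a normal subgroup of $\hat N$ with central Sylow subgroup $C\cap T$, so it is equal to $C\cap T$. Thus $C/Z(Q)$ is finite. Suppose that it is non-trivial, and choose a minimal normal subgroup $D/Z(Q)$ of $\hat N/Z(Q)$ inside it. This is neither a $p$-group nor a $p'$-group, so it is a product of non-abelian simple groups of order divisible by $p$. By Schur's theorem $[D,D]$ is finite, and it is a central product of quasisimple groups.

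Let $Y$ be the subgroup generated by the Sylow pro-$p$ subgroups of the inverse image of $[D,D]$ in $N$. Then $Y\lhd N$, and $Y$ maps onto $[D,D]$ with pro-$p'$ kernel. It has no non-trivial finite quotient that is a $p$-group or a $p'$-group, hence none that is $p$-solvable. Also $[Y,T]\le T\cap O_{p'}(N)=1$.

For each open normal subgroup $K_0\le K$ of $G$, the group $Y$ acts on $\bar K=(K/K_0)/O_{p'}(K/K_0)$ and centralizes a Sylow $p$-subgroup. The action is trivial, by Lemma~\ref{schreier}. The kernels of the maps $K\to\bar K$ intersect in a normal pro-$p'$ subgroup of $G$, which is trivial. Hence $Y\le C_G(K)\le N$, so $Y$ is normal in $C_G(K)$ and subnormal in $G$. It follows that $O_{p'}(Y)=1$. But then $Y\cong[D,D]$, and $G$ has a component, a contradiction.
\end{proof}

\begin{Theorem}\label{model}
Let $S$ be a pro-$p$ group. The map $G\mapsto\Ff_S(G)$ induces a bijection between:
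\begin{enumerate}[(a)]
\item the profinite groups $G$ with Sylow pro-$p$ subgroup $S$ that have no components and satisfy $O_{p'}(G)=1$, up to isomorphisms that are the identity on $S$;
\item the pro-saturated fusion systems on $S$ that have no components.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $G$ be as in (a) and put $\Ff=\Ff_S(G)$. Let $K$ be an open normal subgroup, put $T=S\cap K$, and use the notation of Lemma~\ref{charp}. The subgroup $Q$ is open in $S$ and $C_S(Q)\le Q$. By compactness of $S\setminus Q$, we have $C_{S/U}(Q/U)\le Q/U$ for small $U$. For such $U$, Lemma~\ref{quotmodel} shows that $N$ maps onto a model of $\Ff_S(N)/U=\Ff(T,U)$, with a kernel that meets $S$ in $U$. Thus $R_T=1$. These $T$ are cofinal in $\Tt$, so $\Ff$ has no components, and the map is well defined.

Now fix $T_0\in\Tt$, and take $K\le\Oo_{T_0}(G)$. Since $G=KN$, the group $N$ maps onto $G[T_0]$. By~\ref{Sgroups},
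\[
G[T_0]\cong N[T_0]\cong H_{(T,U)}[T_0]
\]
for small $U$. The pair $(T,U)$ can be taken arbitrarily large, so by Proposition~\ref{stable} the $S$-group $G[T_0]$ is determined by $\Ff$. If $G'$ is another group as in (a) with the same fusion system, then the sets of isomorphisms of $S$-groups $G[T_0]\to G'[T_0]$ are finite and non-empty, and they form an inverse system. An element of the limit is an isomorphism $G\to G'$ that is the identity on $S$. This proves injectivity.

Finally, let $\Ff$ be as in (b). By Proposition~\ref{stable}, the models $H_i$ satisfy the hypotheses of Lemma~\ref{limit}. Hence $\Ff=\Ff_S(G)$, where $O_{p'}(G)=1$ and $G[T]\cong H_i[T]$ for large $i$. Suppose that $G$ has a component $L$, and let $\tilde L$ be its normal closure, a finite group. Choose $T$ with $\tilde L\cap\Oo_T(G)=1$, and take $i$ large. The image of $Q_{T_i}$ in $G[T]\cong H_i[T]$ is a normal $p$-subgroup, so the image of $L$ centralizes it. Thus $[L,Q_{T_i}]\le\tilde L\cap\Oo_T(G)=1$. Therefore $S\cap L\le C_S(Q_{T_i})\le Q_{T_i}$, and $S\cap L$ is central in $L$. Since $L$ is perfect, it must be a $p'$-group, contradicting $O_{p'}(G)=1$.
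\end{proof}

\begin{Corollary}\label{torsionfree}
Let $S$ be a pro-$p$ group with no non-trivial finite normal subgroup, for example a torsion-free one. Then every pro-saturated fusion system on $S$ is equal to $\Ff_S(G)$ for a profinite group $G$ with $O_{p'}(G)=1$, and $G$ is unique up to an isomorphism that is the identity on $S$.
\end{Corollary}

\begin{proof}
No system on $S$ has a component. Nor does any such group $G$, since the normal closure of a component would meet $S$ in a non-trivial finite normal subgroup.
\end{proof}

\section{Realization in the presence of components}

A component of $\Ff$ may be realized by infinitely many different groups, so we have to choose the finite approximations with some care. We say that a finite group $H$ is \emph{adapted} if $O_{p'}(H)=1$ and $O_p(H)=O_p(\Ff(H))$. Any realizable finite system $\Gg$ has an adapted realization: take the normalizer of $O_p(\Gg)$ in any realization and factor out its $O_{p'}$. An adapted group $H$ is \emph{minimal} if $|E(H)|$ is as small as possible among the adapted realizations of $\Ff(H)$.

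\begin{Lemma}\label{adapted}
Let $H$ be adapted, with Sylow subgroup $P$ and fusion system $\Gg$.
\begin{enumerate}[(a)]
\item Let $A\le P$ be strongly closed and let $L$ be a component of $H$ with $P\cap L\not\le A$. Then $[A,L]=1$, and $P\cap L$ lies in the support of $E(N_\Gg(A))$.
\item The group $X=P\cap E(H)$ is the support of $E(\Gg)$, and $N_H(X)$ has characteristic $p$ modulo $O_{p'}(N_H(X))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $L$ be a component of $H$, and put $P_L=P\cap L$ and $\Ll=\Ff_{P_L}(L)$. Then $\Ll$ is subnormal in $\Gg$, so $O_p(\Ll)\le O_p(H)$, and hence $O_p(\Ll)=Z(L)$.

We claim that a strongly closed subgroup $B$ of $\Ll$ either lies in $Z(L)$ or is equal to $P_L$. If $BZ(L)=P_L$, then $B\ge\foc(\Ll)=P_L$. Otherwise $BZ(L)/Z(L)$ is abelian, by Theorem~\ref{FF}. Then $BZ(L)$ is normal in $\Ll$, by \ref{facts}(a), so $B\le Z(L)$.

Since $\Ll$ is not constrained, the claim shows that $E(\Ll)$ has support $P_L$. Consequently $P_L$ lies in the support of the layer of $\Ff(H_1)$, for any subgroup $H_1$ of $H$ that contains $P$ and $L$.

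(a) Suppose that $a\in A$ does not normalize $L$. Let $x\in P_L$ and $g\in L$ satisfy $x^g\in P_L$. Then $x^{-1}x^a$ lies in $A$, and so does its conjugate $(x^g)^{-1}x^a$. Thus $(x^g)^{-1}x\in A$. This gives $P_L=\foc(\Ll)\le A$, contrary to hypothesis. So $A$ normalizes $L$, and $A\cap L\le Z(L)$ by the claim. For $a\in A$, any $L$-conjugate of $a$ in $\langle a\rangle P_L$ lies in $a(A\cap L)$, so the image of $a$ in $\langle a\rangle L/Z(L)$ is isolated. By the $Z_p^*$-theorem $[a,L]\le Z(L)$, and hence $[a,L]=1$. For the last assertion take $H_1=N_H(A)$.

(b) Put $Q=O_p(H)$. The group $C=C_H(QX)$ is $p$-solvable, by Lemma~\ref{schreier}. Suppose that $\Cc$ is a component of $\Gg$ that is not a component of any of the systems $\Ll$. Then $\Cc$ centralizes $QX$, by \ref{facts}(c), so $\Cc\subseteq\Ff(C)$. Its support therefore has a series of strongly closed subgroups with abelian factors. By \ref{facts}(a) and induction, every term of the series lies in $O_p(\Cc)=Z(\Cc)$, which is absurd. Thus $X$ is the support of $E(\Gg)$. Finally, a component of $N_H(X)/O_{p'}(N_H(X))$ would centralize $QX$, and so would lie in the image of the $p$-solvable group $C$. There is therefore none, and this quotient has characteristic $p$.
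\end{proof}

\begin{Proposition}\label{exchange}
Let $X$ be a finite normal subgroup of $S$ and $W$ an open normal subgroup. There is a number $b$ with the following property. Let $H$ be a minimal adapted $S$-group, and let $L\lhd H$ be a product of components such that $X$ maps isomorphically onto a Sylow $p$-subgroup of $L$ and $W$ centralizes $L$. Then $|L|\le b$.
\end{Proposition}

\begin{proof}
Consider all pairs $(H,L)$ as in the statement. We divide them into finitely many types, and show that $L$ can be exchanged for any other group of the same type.

Given a pair, let $M=N_H(X)$ and let $\bar M$ be its image in $\Aut(L)$. Put $O=O_{p'}(C_{\bar M}(X))$ and $Y=\bar M/O$. Then $Y$ is an $S$-group in which $W$ has trivial image, and it acts on $X$. By Lemma~\ref{schreier}, $C_Y(X)$ is $p$-solvable. It has trivial $O_{p'}$, so it has characteristic $p$, and its Sylow subgroup has order at most $|S:W|$. Thus $|Y|$ is bounded in terms of $X$ and $W$.

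Let $\bar S$ be the image of $S$ in $\bar M$, which we identify with its image in $Y$. The group $\Lambda=L\rtimes\bar M$ has Sylow subgroup $X\rtimes\bar S$ and maps onto $Y$. The \emph{type} of $(H,L)$ consists of the $S$-group $Y$, its action on $X$, and the set of all pairs $(\varphi,y)$ such that $\varphi$ is a homomorphism between subgroups of $X\rtimes\bar S$ induced by conjugation by an element of $\Lambda$ with image $y\in Y$. Up to isomorphism there are finitely many types. Choose one pair of each type that occurs, and let $b$ be the largest value of $|L|$ among the chosen pairs.

Now let $(H,L)$ be arbitrary and let $(H',L')$ be the chosen pair of the same type. We use primes for the groups attached to the latter, and identify $Y'$ with $Y$. Let $P$ be the image of $S$ in $H$, and form the fibre products
\[
B=\Lambda\times_YM,\qquad B'=\Lambda'\times_YM .
\]
Both have Sylow subgroup $\tilde P=(X\rtimes\bar S)\times_YP=X\rtimes P$. Conjugation by $(\lambda,m)$ on a subgroup of $\tilde P$ is determined by the conjugations by $\lambda$ and by $m$ on its two projections, and it has image in $\tilde P$ exactly when these have images in $X\rtimes\bar S$ and $P$. Since the types agree, $\Ff(B)=\Ff(B')$.

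The group $B$ contains $B_0=L\rtimes M$, and we claim that $\Ff(B)=\Ff(B_0)$. Here we regard $X$ as the Sylow subgroup of the normal subgroup $L$ of $B$. Suppose that $g\in B$ conjugates $D\le\tilde P$ into $\tilde P$. Both ${}^g(DX)$ and $({}^gD)X$ are Sylow subgroups of $({}^gD)L$, so ${}^{lg}(DX)=({}^gD)X$ for some $l\in L$, and then $lg$ normalizes $X$. This shows that $\Ff(B)$ is generated by $\Ff(L\tilde P)$ and $\Ff(N_B(X))$. Now $L\tilde P\le B_0$ and $N_B(X)=O\,N_{B_0}(X)$. The kernel of $B\to M$ is $LO$, so $C_{LO}(X)=C_L(X)O$ is normal in $N_B(X)$. It has the central Sylow subgroup $Z(X)$, whence $O\le O_{p'}(N_B(X))$. Thus $N_B(X)$ and $N_{B_0}(X)$ have the same fusion system, and the claim follows.

By the Frattini argument, multiplication $B_0\to H$ is surjective. Its kernel meets $\tilde P$ in $\Delta=\{(x^{-1},x)\mid x\in X\}$. Hence $\Ff(H)=\Ff(B')/\Delta$. In $B'=L'\rtimes(\bar M'\times_YM)$ the subgroup $\Delta$ centralizes $L'$. It is normalized by $\bar M'\times_YM$, because the two coordinates of an element of this group act in the same way on $X$. Therefore $\Delta\lhd B'$, and $B'/\Delta$ realizes $\Ff(H)$.

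Both $L'$ and $1\times C_H(L)$ embed in $B'/\Delta$ as normal subgroups, with Sylow subgroups $X$ and $C_P(L)$. The second contains $O_p(H)$ and the components of $H$ outside $L$. It follows that the quotient $H''$ of $B'/\Delta$ by its $O_{p'}$ is an adapted realization of $\Ff(H)$. Its components include those of $L'$ and those of $H$ outside $L$. By Lemma~\ref{adapted}(b), $E(H'')$ and $E(H)$ have the same Sylow $p$-subgroup, so there are no others. Comparing $p'$-parts gives $|E(H'')|/|E(H)|=|L'|/|L|$. Since $H$ is minimal, $|L|\le|L'|\le b$.
\end{proof}

\begin{Theorem}\label{localglobal}
A pro-saturated fusion system $\Ff$ is realized by a profinite group if and only if each of its finite quotients $\Ff/T$ is realized by a finite group.
\end{Theorem}

\begin{proof}
If $\Ff=\Ff_S(G)$, then $\Ff/T$ is realized by $N_{G[T]}(T)/T$. Conversely, suppose that all the finite quotients are realizable. Taking normalizers, we see that each $\Ff(T,U)$ is realizable too.

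First we show that $RT=R_TT$ for every $T$. Let $T'\le T$, let $U$ be small, and let $H$ be an adapted realization of $\Ff(T',U)$. By Lemma~\ref{adapted}(b), the image of $R_{T'}$ is a Sylow subgroup of $E(H)$. By Lemma~\ref{adapted}(a), the Sylow subgroup of each component of $H$ lies in the image of $T$ or in that of $R_T$. Hence $R_{T'}\le R_TT$, as required.

Recall that $\Nn=N_\Ff(R)$ has no components (Lemma~\ref{NRnone}). Let $I$ be the set of pairs $i=(T_i,U_i)$ of members of $\Tt$ that are admissible for $\Nn$ and for which $R_{T_i}$ maps isomorphically onto the support of $E(\Ff(T_i,U_i))$. This set is cofinal among the admissible pairs for $\Nn$. For $i\in I$, let $\tilde H_i$ be a minimal adapted realization of $\Ff(T_i,U_i)$. We show that these $S$-groups satisfy the hypotheses of Lemma~\ref{limit}. Fix $T$. Condition (a) holds as soon as $T_i\le T$, so it remains to check (b).

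The group $M_i=N_{\tilde H_i}(R_{T_i})$ realizes
\[
\Ff(R_{T_i}T_i,U_i)=\Ff(RT_i,U_i)=\Nn(T_i,U_i),
\]
and $M_i/O_{p'}(M_i)$ is the model of this system, by Lemma~\ref{adapted}(b). By Proposition~\ref{stable} applied to $\Nn$, the $S$-group $M_i[T]$ is independent of $i$ for large $i$. Let $V\le T$ be the kernel of $S\to M_i[T]$; it is open.

Write $E(\tilde H_i)=E_0E_1$, where $E_1$ is the product of the components whose Sylow subgroup lies in the image of $T$, and $E_0$ is the product of the others. Both are normal in $\tilde H_i$, because $T$ is strongly closed. By Lemma~\ref{adapted}(a), $T$ centralizes $E_0$ and, for large $i$, a Sylow subgroup of $E_0$ is the isomorphic image of a subgroup $X\le R_T$ that is normal in $S$. There are only finitely many such $X$, so Proposition~\ref{exchange} bounds $|E_0|$ independently of $i$.

Let $C$ be the centralizer of $E_0$ in $\Oo_T(M_i)$, and put $K=E_1C$. The Frattini argument gives $\tilde H_i=E_0E_1M_i$, so $K\lhd\tilde H_i$. A Sylow subgroup of $K$ lies in the image of $T$, so $K\le\Oo_T(\tilde H_i)$. Moreover, $K$ contains the image of $V$, and
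\[
|\tilde H_i:K|\le|E_0|\cdot|\Aut(E_0)|\cdot|M_i[T]| .
\]
Thus, for large $i$, the group $\tilde H_i[T]$ has bounded order and the map from $S$ to it factors through the finite group $S/V$. This leaves finitely many isomorphism classes of $S$-groups, and Lemma~\ref{limit} completes the proof.
\end{proof}

\begin{Corollary}\label{exotic}
If every component of $\Ff$ is realized by a finite group, then $\Ff$ is realized by a profinite group.
\end{Corollary}

\begin{proof}
For small $U$, every component of $\Ff(T,U)$ is isomorphic to a component of $\Ff$. A finite saturated fusion system whose components are all realizable is itself realizable \cite[Corollary~B]{BMOR}. Thus $\Ff(T,U)$ is realizable, and so is its quotient $\Ff/T$. Now apply Theorem~\ref{localglobal}.
\end{proof}

For $p=2$ the converse is true as well, since components of realizable finite $2$-fusion systems are realizable. For odd $p$ it already fails in the finite case; see~\cite{HL}.

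\section{Finitely generated pro-$p$ groups and examples}

We use two forms of Tate's theorem. If $K$ is a normal subgroup of a finite group with Sylow $p$-subgroup $P$, and $K\cap P\le\Phi(P)$, then $K$ is $p$-nilpotent~\cite{Tate}; this passes at once to profinite groups. If $\Gg$ is a saturated fusion system on a finite $p$-group $P$ and $\foc(\Gg)\le\Phi(P)$, then $\Gg=\Ff_P(P)$~\cite{DGPS}.

\begin{Theorem}\label{fg}
Let $\Ff$ be a pro-saturated fusion system on a finitely generated pro-$p$ group $S$. Then $R$ is finite, and $\Ff$ has an open normal subgroup. That is, there is a $T\in\Tt$ such that every morphism $D\to S$ in $\Ff$ extends in $\Ff$ to $DT$.
\end{Theorem}

\begin{proof}
The subgroup $\Phi(S)$ is open, so there is a $T_0$ with $R_{T_0}\Phi(S)=R\Phi(S)$. Let $T_1\le T_0$ and let $U$ be small. Write $X_0\le X_1$ for the images of $R_{T_0}$ and $R_{T_1}$ in $P=S/U$, and $\Ee$ for the image of $\Ee_{T_1}$. By Proposition~\ref{layernormal}, $\Ee$ is normal in $\Ff/U$ and $X_0$ is strongly closed. There is a saturated subsystem $\Hh=\Ee P$ of $\Ff/U$ on $P$ with $O^p(\Hh)=O^p(\Ee)=\Ee$ (\cite[Theorem~5]{Asch}, \cite{products}). We have
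\[
\foc(\Hh)=X_1[P,P]\le X_0\Phi(P),
\]
so $\Hh/X_0$ is the fusion system of $P/X_0$, by Tate's theorem. Every automorphism in $\Ee$ of order prime to $p$ is therefore trivial modulo $X_0$. Since $X_1$ is the hyperfocal subgroup of $\Ee$, we obtain $X_1=X_0$. Hence $R=R_{T_0}$ is finite.

By Lemma~\ref{NRnone} and Theorem~\ref{model}, $\Nn=\Ff_S(G)$ for some $G$ with $O_{p'}(G)=1$. An open normal subgroup $K$ with $K\cap S\le\Phi(S)$ has a normal $p$-complement, so it is a pro-$p$ group. Choose $T\in\Tt$ with $T\le K$ and $T\cap R=1$. Then $T$ is normal in $G$ and centralizes $R$.

Let $U\le T$, and suppose that $D$ is an essential subgroup of $\Ff/U$ that does not contain $T/U$. By Lemma~\ref{essential}, $D$ contains $RU/U$. Thus $\Aut_{\Ff/U}(D)$ is contained in $\Nn/U$, in which $T/U$ is normal. It follows that $\Aut_{T/U}(D)$ is a normal $p$-subgroup of $\Aut_{\Ff/U}(D)$. It is not contained in $\Inn(D)$, which is impossible for an essential subgroup. By Alperin's fusion theorem, $T/U$ is normal in $\Ff/U$.

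Given a morphism $D\to S$ in $\Ff$, the extensions to $DT/U$ of its images in the systems $\Ff/U$ thus form an inverse system of non-empty finite sets. An element of the limit is an extension to $DT$.
\end{proof}

\begin{Corollary}
Let $\Ff$ be a pro-saturated fusion system on a finitely generated pro-$p$ group $S$.
\begin{enumerate}[(a)]
\item Every isomorphism in $\Ff$ is a finite composition of restrictions of automorphisms of open subgroups.
\item If $S$ has no non-abelian finite normal subgroup, then $\Ff$ is realized by a profinite group in which $S$ is open. In particular, if $S$ is also $p$-adic analytic, then $\Ff$ is realized by a compact $p$-adic analytic group.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (a), extend the isomorphism to an open subgroup. Since $S$ is countably based, $\Ff$ is saturated, and Alperin's theorem for open subgroups applies \cite[Sections 5 and 6]{SS}. For (b) we have $\Ff=\Nn$, and we can use the group $G$ from the preceding proof.
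\end{proof}

\begin{Example}
Finite generation cannot be omitted from Theorem~\ref{fg}, even when there are no components. For an infinite product of copies of the symmetric group $\Sigma_4$, at $p=2$, the largest normal subgroup of the fusion system is the product of the normal four-groups, which is not open. Also, pro-saturation cannot be replaced by saturation in Corollary~\ref{torsionfree}. The system on a free pro-$p$ group described in \cite[Section~4]{SS} is saturated but not pro-saturated, so it is not realizable.
\end{Example}

\begin{Example}
Let $G$ be the absolute Galois group of a number field $k$, and let $p$ be any prime. The finite subgroups of $G$ have order at most $2$, by the Artin--Schreier theorem, so $G$ has no components. If $N$ is a non-trivial normal subgroup, then the fixed field of any proper open subgroup of $N$ is Hilbertian, by Weissauer's theorem \cite[13.9.1]{FJ}, and so it has a cyclic extension of degree $p$. Hence $O_{p'}(G)=1$. By Theorem~\ref{model}, the $p$-fusion system of $G$ determines $G$ up to isomorphism. By the Neukirch--Uchida theorem \cite[12.2.1]{NSW}, it also determines $k$.
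\end{Example}

\begin{thebibliography}{99}

\bibitem{Asch}
M.~Aschbacher, \emph{The generalized Fitting subsystem of a fusion system}, Mem. Amer. Math. Soc. \textbf{209} (2011), no.~986.

\bibitem{AKO}
M.~Aschbacher, R.~Kessar, B.~Oliver, Fusion Systems in Algebra and Topology, \emph{London Mathematical Society Lecture Note Series} 391, 2011.

\bibitem{BCGLO}
C.~Broto, N.~Castellana, J.~Grodal, R.~Levi, B.~Oliver, \emph{Subgroup families controlling $p$-local finite groups}, Proc. London Math. Soc. \textbf{91} (2005) 325--354.

\bibitem{BLO}
C.~Broto, R.~Levi, B.~Oliver, \emph{Realizability of fusion systems by discrete groups}, arXiv:2409.09703.

\bibitem{BMOR}
C.~Broto, J.M.~M{\o}ller, B.~Oliver, A.~Ruiz, \emph{Realizability and tameness of fusion systems}, Proc. London Math. Soc. \textbf{127} (2023); arXiv:2102.08278.

\bibitem{atlas}
J.H.~Conway, R.T.~Curtis, S.P.~Norton, R.A.~Parker, R.A.~Wilson, Atlas of Finite Groups, Oxford University Press, 1985.

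\bibitem{craven}
D.A.~Craven, \emph{Control of fusion and solubility in fusion systems}, J. Algebra \textbf{323} (2010) 2429--2448.

\bibitem{DGPS}
A.~D\'iaz, A.~Glesser, S.~Park, R.~Stancu, \emph{Tate's and Yoshida's theorems on control of transfer for fusion systems}, J. London Math. Soc. \textbf{84} (2011) 475--494.

\bibitem{FF}
R.J.~Flores, R.M.~Foote, \emph{Strongly closed subgroups of finite groups}, Adv. Math. \textbf{222} (2009) 453--484.

\bibitem{Foote}
R.M.~Foote, \emph{A characterization of finite groups containing a strongly closed $2$-subgroup}, Comm. Algebra \textbf{25} (1997) 593--606.

\bibitem{FJ}
M.D.~Fried, M.~Jarden, Field Arithmetic, third edition, Springer-Verlag, 2008.

\bibitem{Glauberman}
G.~Glauberman, \emph{Central elements in core-free groups}, J. Algebra \textbf{4} (1966) 403--420.

\bibitem{Gross}
F.~Gross, \emph{Automorphisms which centralize a Sylow $p$-subgroup}, J. Algebra \textbf{77} (1982) 202--233.

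\bibitem{GR}
R.M.~Guralnick, G.R.~Robinson, \emph{On extensions of the Baer--Suzuki theorem}, Israel J. Math. \textbf{82} (1993) 281--297.

\bibitem{products}
E.~Henke, \emph{Products in fusion systems}, J. Algebra \textbf{376} (2013) 300--319.

\bibitem{Henke}
E.~Henke, \emph{Subcentric linking systems}, Trans. Amer. Math. Soc. \textbf{371} (2019) 3325--3373.

\bibitem{HL}
E.~Henke, J.~Lynd, \emph{Components and realizability of fusion systems}, arXiv:2504.19826.

\bibitem{NSW}
J.~Neukirch, A.~Schmidt, K.~Wingberg, Cohomology of Number Fields, second edition, Springer-Verlag, 2008.

\bibitem{Reid}
C.D.~Reid, \emph{The number of profinite groups with a specified Sylow subgroup}, arXiv:1301.2112.

\bibitem{SS}
R.~Stancu, P.~Symonds, \emph{Fusion systems for profinite groups}, arXiv:1204.2582.

\bibitem{Tate}
J.~Tate, \emph{Nilpotent quotient groups}, Topology \textbf{3} (1964), suppl.~1, 109--111.

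\end{thebibliography}
\end{document}
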